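\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\PB}{{\mathcal{PB}}}
\newcommand{\Lin}{{\rm Lin}}
\newcommand{\Cyc}{{\rm Cyc}}
\newcommand{\Sing}{{\rm Sing}}

\title[A homotopy classification of decorated ideal triangulations]
{A homotopy classification of decorated ideal triangulations of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti proved that the branched ideal triangulations of a compact
$3$-manifold $M$ with boundary form a single class under branched
$2\leftrightarrow 3$ and $0\leftrightarrow 2$ moves. We show that this is one
case of a homotopy classification. Let $X$ be any rule for decorating
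simplices that allows vertices to be deleted, permuted and doubled, and has
only one decoration of a point. We prove that the transit classes of
$X$-decorated ideal triangulations correspond bijectively to the homotopy
classes of maps from the pseudo-manifold $\hat M$ to a classifying space
$|X|$, for every $M$, if and only if every decorated edge is generated from
the trivial ones by completing triangles. No extension property is required of
$X$, and every simply connected homotopy type occurs. The
$0\leftrightarrow 2$ moves can be discarded between any two triangulations
that admit some decorated $2\leftrightarrow 3$ move. Branchings have a
contractible classifying space. For pre-branchings on an oriented $M$, we find
that the transit classes are in canonical bijection with $H_1(M;\Z)$, and we
answer Benedetti's question on the circuit move.
\end{abstract}

\maketitle

\section{Introduction}

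Let $M$ be a compact connected PL $3$-manifold with non-empty boundary, not
necessarily orientable. Crushing each boundary component to a point gives a
pseudo-manifold $\hat M$ with a finite set $V$ of marked points. A
{\it triangulation} of $\hat M$ is assembled from abstract tetrahedra by
pairing their faces, with self-adjacencies permitted. It has the points of $V$
among its vertices, and it is taken up to isotopy fixing $V$. It is {\it ideal}
if it has no other vertex. The {\it ideal moves} are the $2\leftrightarrow 3$
move and the quadrilateral $0\leftrightarrow 2$ move, or {\it lune}. The
{\it completed} system also contains the $1\leftrightarrow 4$ move and the
triangular $0\leftrightarrow 2$ move, or {\it bubble}, which create or delete a
vertex outside $V$.

\smallskip

{\bf The known connectivity results.}
Naked ideal triangulations are connected by ideal moves, by work of Matveev,
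Piergallini and Amendola \cite{Mat,P,Am}; see also \cite{RST}. A
{\it branching} orders the vertices of each tetrahedron compatibly with the
gluings. Costantino \cite{Co} connected branched triangulations by completed
branched moves. Benedetti removed the extra vertices.

\begin{teo}[{\cite[Theorem 1.5]{B}}]\label{benedetti}
Any two branched ideal triangulations of $\hat M$ are related by branched ideal
moves.
\end{teo}

Later work has reduced the list of branched moves. Muramatsu, Suzuki and Taguchi
\cite{MST} and Garoufalidis, Kashaev and Suzuki \cite{GKS} show that one type of
$2\leftrightarrow 3$ move suffices in the presence of lunes. The second paper
also connects the branched triangulations with a standard sutured sphere as
boundary.

Less is known for other decorations. For branchings together with flat gauge
fields, connectivity within a gauge class is proved in \cite{TKBB}, by moves
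that change the vertices. Kalelkar, Schleimer and Segerman \cite{KSS1,KSS2}
study essential ideal triangulations, which are subject to a constraint of a
different kind. For the {\it pre-branchings} of quantum hyperbolic geometry
\cite{BB}, the set $\PB^{id}(M)$ of ideal transit classes is shown in
\cite[Section 4]{B} to be non-trivial in general, but it is not determined.

\smallskip

{\bf Decoration schemes.}
Consider the category of non-empty finite sets and {\it maps with ordered
fibres}, that is, maps $f:A\to B$ with a linear order on each $f^{-1}(b)$. The
fibres of a composite $gf$ are ordered first by the value of $f$, and then
within the fibres of $f$. This is the category $\Delta S$ of Fiedorowicz and
Loday \cite{FL}.

\begin{defi}
A {\it scheme} is a contravariant functor $X$ from this category to sets such
that $X({\rm point})$ has one element. An element $\xi\in X(A)$ is a
{\it decoration} of the simplex with vertex set $A$. A decoration of a
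triangulation is a decoration of each abstract tetrahedron, such that the
restrictions to paired faces agree.
\end{defi}

Injections give restrictions $\xi|B$. The map $A\sqcup\{a'\}\to A$ sending $a'$
to $a$ gives two {\it doublings} of $\xi$ at $a$, one for each order of
$\{a,a'\}$. The sets $X_n=X(\{0,\dots,n\})$ form a simplicial set $X_\bullet$,
where the fibres of a monotone map are given their natural order. Its
realization $|X|$ is the {\it classifying space}. The main examples follow.
\begin{itemize}
\item $\Lin(A)$ is the set of linear orders of $A$. One pulls back an order by
replacing each element with its ordered fibre. The decorations of a
triangulation are its branchings.
\item $\Cyc(A)$ is the set of cyclic orders of $A$, pulled back in the same way.
If $M$ is oriented, the decorations are the pre-branchings.
\item Let $Y$ be a simplicial set with one vertex. An element of $X_Y(A)$ is a
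linear order of $A$ together with an element of $Y_{|A|-1}$. A decoration is a
branching $(T,b)$ together with a simplicial map $(T,b)\to Y$.
\end{itemize}

A decorated move, or {\it transit}, is a move in which all the tetrahedra
involved take their decorations from one decorated simplex (Section
\ref{generalities}). We write $\Dd^{id}(M;X)$ for the set of decorated ideal
triangulations modulo ideal transits, and $\Dd(M;X)$ for the set of all
decorated triangulations modulo completed transits. Each decorated
triangulation defines a class $h$ in the set $[\hat M,|X|]_V$ of maps sending
$V$ to the vertex of $|X|$, up to homotopy relative to $V$.

\begin{defi}
A decorated edge is {\it trivial}, or of {\it depth} $0$, if it is pulled back
from a point. It has depth at most $n+1$ if it is a side of a decorated triangle
whose other two sides have depth at most $n$. It is {\it small} if it has finite
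depth.
\end{defi}

{\bf The classification results.}

\begin{teo}\label{completed}
For every $X$ and every $M$, the map $h:\Dd(M;X)\to[\hat M,|X|]_V$ is bijective.
\end{teo}

The main theorem says exactly when free homotopy classes classify decorations
under ideal transits.

\begin{teo}\label{ideal}
The following properties of a scheme $X$ are equivalent.
\begin{enumerate}
\item Every decorated edge is small.
\item For every $M$, the map $h:\Dd^{id}(M;X)\to[\hat M,|X|]$ to the set of free
homotopy classes is bijective.
\item This map is injective for $M=S^2\times[0,1]$.
\end{enumerate}
\end{teo}

Call a decorated triangulation {\it isolated} if it admits no $2\to3$ or $3\to2$
transit.

\begin{teo}\label{only23}
Let $X$ be any scheme. Two non-isolated decorated triangulations that are
related by ideal transits are related by $2\leftrightarrow 3$ transits alone.
\end{teo}

\begin{cor}\label{maps}
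Let $Y$ be a simplicial set with one vertex, which either has no non-degenerate
edge or is a simply connected Kan complex. Then the ideal transit classes of
branched ideal triangulations of $\hat M$ with a simplicial map to $Y$
correspond bijectively to $[\hat M,|Y|]$.
\end{cor}

\begin{cor}\label{pb}
Let $M$ be oriented. There is a canonical bijection
$$\epsilon:\PB^{id}(M)\to H_1(M;\Z),\qquad 2\epsilon(T,\omega)=[\omega].$$
Two pre-branched ideal triangulations with at least two tetrahedra are related
by pre-branched $2\leftrightarrow 3$ moves if and only if they have the same
$\epsilon$.
\end{cor}

We add some remarks on these statements.
\begin{enumerate}
\item Theorem \ref{benedetti} is Corollary \ref{maps} with $Y$ a point. Our
proofs use neither this theorem nor the naked ideal connectivity theorem.

\item No extension property is assumed. For a general scheme, positive moves as
well as negative ones can be blocked by the decoration. Thus the reduction to a
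single triangulation, with which the proof in \cite{B} starts, is not available.

\item The hypothesis on edges is not a homotopy invariant of $|X|$. Let $X(A)$
be the set of equivalence relations on $A$. Then $|X|$ is contractible, since
adding a vertex in a class of its own cones off every simplex. But an edge with
inequivalent ends is not small, so $\Dd^{id}(S^2\times[0,1];X)$ has more than
one point.

\item If all edges are small, then $|X|$ is simply connected. When $|X|$ is not
simply connected, the class relative to $V$ is a finer invariant than the free
class. We do not determine when it is complete for ideal transits.

\item Our local tools come from the naked theory. The arch, the membrane and the
reduction of lunes to V-moves go back to Matveev \cite{Mat}; see also
\cite{Am,RST}. Branched versions appear in \cite{BP,B}. The treatment of
isolated triangulations by travelling snakes is close in spirit to \cite{KSS2}.
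The observation that makes these tools work for an arbitrary scheme is that a
wall between a vertex and its double can be moved across any decoration.
\end{enumerate}

\section{Generalities on decorations and their transits}\label{generalities}

{\bf The dual viewpoint.}
The $2$-skeleton $\Sigma\subset{\rm Int}(M)$ of the decomposition dual to a
triangulation is called a {\it skeleton}. Equivalently, it is a standard
polyhedron whose complement consists of a collar of $\partial M$ and finitely
many open balls. The components of $M\setminus\Sigma$ are the {\it chambers}.
The triangulation is ideal when no chamber is a ball. The {\it regions},
{\it triple lines} and {\it vertices} of $\Sigma$ are dual to the edges,
triangles and tetrahedra. A point of a triple line is a {\it Y-point}.

The {\it corners} at a point of $\Sigma$ are the germs of chambers there. They
are the vertices of the dual abstract simplex, and different corners may lie in
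the same chamber. We denote simplices and strata by listing their corners. At a
Y-point $abc$ there are three germs of regions, the {\it sheets} $ab$, $bc$ and
$ac$. A decoration pulled back from a point is called {\it linear}. It is
specified by a linear order of the corners.

\smallskip

{\bf Transits.}
A $2\leftrightarrow 3$ or $1\leftrightarrow 4$ transit is given by an element of
$X(A)$ with $|A|=5$. Its restrictions decorate the five tetrahedra of the move.

A {\it pillow} $\Pi(ab;x,y)$ consists of two tetrahedra $P,P'$ with corners
$a,b,x,y$ and the same decoration, glued by the identity along $axy$ and $bxy$.
A positive lune transit is given by an arc $\gamma$ across a region $ab$, ending
at distinct Y-points $abx$ and $aby$, and by a decoration of $abxy$ that extends
those at the two ends. It inserts the pillow into the two dual triangles, with
$P$ and $P'$ facing the two sides of $\gamma$. The two ends may lie on the same
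triple line. A positive lune always yields a skeleton. Removing a pillow is a
negative lune provided that the result is a skeleton.

A positive bubble transit inserts into a triangle $pqr$ two equally decorated
tetrahedra $pqrc$, glued along the three faces that contain the new vertex $c$.
Their decoration must extend that of $pqr$.

One kind of lune is available at every Y-point $abx$. The {\it snake on the
sheet $ab$} is the lune along a short arc near this point, decorated by either
doubling at $x$. It inserts $\Pi(ab;x,x')$ with $P$ {\it folded along $ab$},
meaning that its faces $abx$ and $abx'$ are glued to each other. The
corresponding faces of $P'$ are glued to the two sides of the old triangle. The
snake creates a monogon region $ab$, and a bigon region $xx'$ with sides $xx'a$
and $xx'b$.

We write $\sim$ for the relation generated by ideal transits, also among skeleta
that have balls. The local identities below are checked on gluing data. Each
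takes place in a ball which the polyhedra involved cut into balls. An
identification of gluing data therefore extends to a homeomorphism of that ball
fixing its boundary, and so the identity holds up to isotopy.

\begin{lem}\label{slide}
Let a third tetrahedron $Q=abyz$ be glued to the face $aby$ of the tetrahedron
$P$ of a pillow $\Pi(ab;x,y)$. Suppose that a decoration of $abxyz$ extends
those of $P$ and $Q$. Then a $2\to3$ and a $3\to2$ transit replace these three
tetrahedra by a pillow $\Pi(ab;x,z)$, with a copy of $Q$ glued to its other
tetrahedron. In particular, one end of the arc of a lune can be slid past the
vertex $Q$.
\end{lem}

\begin{proof}
The $2\to3$ transit on $P\cup Q$ gives $abxz$, $axyz$ and $bxyz$. The last two,
together with $P'$, surround the edge $xy$. The $3\to2$ transit replaces them by
a second copy of $abxz$ and a copy of $abyz$.
\end{proof}

\begin{lem}\label{bubble}
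Let a decoration of $pqrsc$ extend that of a tetrahedron $Q=pqrs$. The bubbles
that it defines on the four faces of $Q$ all give skeleta $\sim$-equivalent to
the result of the $1\to4$ transit on $Q$.
\end{lem}

\begin{proof}
Perform the $2\to3$ transit on $Q$ and the adjacent tetrahedron of the bubble.
\end{proof}

{\bf The homotopy invariant.}
Let $Z$ be a decorated complex of any dimension, made of simplices glued along
faces, whose open simplices are embedded. Let $E(Z)$ be the simplicial set whose
$n$-simplices are the pairs formed by a cell of $Z$ and a surjection from
$\{0,\dots,n\}$ to its corners. For a single simplex $Z$, the space $|E(Z)|$ is
contractible. By induction on skeleta, the affine map $|E(Z)|\to Z$ is a
homotopy equivalence for every $Z$, and it is bijective on vertices. Pulling
back decorations, with fibres in their natural order, gives a simplicial map
$E(Z)\to X_\bullet$. We obtain a class $h(Z)$ of maps $Z\to|X|$, relative to the
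vertices. It has two immediate properties.
\begin{itemize}
\item[(H1)] It is natural for maps that send each simplex isomorphically onto a
simplex with the same decoration.
\item[(H2)] Any $\Delta$-complex structure on $Z$ gives a section of
$|E(Z)|\to Z$. Hence $h(Z)$ is represented by the simplicial map
$Z\to X_\bullet$ that sends each ordered cell to its decoration.
\end{itemize}

For a positive transit $T\to T'$, attach to $T$ the decorated simplex that
defines it. The resulting complex $W$ deformation retracts onto $T$. The
triangulation $T'$ maps to $W$ as in (H1), by folding $P'$ onto $P$ in the case
of a lune or a bubble. The composite $\hat M=T'\to W\to T=\hat M$ is homotopic to
the identity relative to $V$. Thus $h$ is invariant under completed transits.

\section{The completed relation}

We use three classical facts.
\begin{itemize}
\item Two simplicial PL triangulations of a disc or a $3$-ball that agree on the
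boundary are related by interior bistellar moves, up to a homeomorphism fixing
the boundary \cite{Ca}.
\item Let two simplicial maps from a finite complex be homotopic relative to a
set of vertices which they send to a base vertex. Precompose them with
simplicial approximations of the identity from a sufficiently high barycentric
subdivision. They are then joined by a chain of contiguous maps sending that set
to the base vertex \cite[Section 3.5]{Sp}.
\item Let $\|X\|$ be the $\Delta$-complex with one $n$-cell for each element of
$X_n$, degenerate or not. The natural map $\|X\|\to|X|$ is a homotopy
equivalence \cite[Appendix A]{Se}.
\end{itemize}

\begin{lem}\label{star}
The following operations are composites of completed transits.
\begin{enumerate}
\item Starring a cell $\sigma$ at a new vertex $w$, given an extension of the
decoration to the cone from $w$ over the abstract star of $\sigma$. We assume
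that no abstract tetrahedron has two faces representing $\sigma$, and that
$\sigma$ has degree at least $2$ if it is an edge.
\item Replacing the star $u*S$ of a vertex $u\notin V$ of a simplicial
triangulation by $u'*S$, given an extension of the decoration to $uu'*S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use the $4$-simplices of the cone one at a time, in their order around
$\sigma$. The first gives a $1\to4$ transit. For a triangle, the second gives a
$2\to3$ transit. For an edge of degree $k$, there follow $k-2$ transits $2\to3$
and one transit $3\to2$.

(2) Shell the $2$-sphere $S$. If a triangle $\tau$ meets the earlier ones in $j$
edges, then $uu'*\tau$ gives a $(j+1)\to(4-j)$ transit.
\end{proof}

Call a triangulation $K$ of $\hat M$ {\it fine} if it is simplicial and no edge
has both ends in $V$. Let $L$ be a decorated simplicial complex and let
$g:K\to L$ be simplicial. A linear order of the vertices of $K$ orders the fibres
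of $g$, so the decoration of $L$ pulls back to $K$. Write $[K,g]$ for its class
in $\Dd(M;X)$.

\begin{lem}\label{label}
Let $K$ be fine.
\begin{enumerate}
\item The class $[K,g]$ does not depend on the order. It is the same for
contiguous maps that agree on $V$.
\item We have $h[K,g]=h(L)\circ g$.
\item Let $K'$ be a subdivision of $K$, and let $\lambda:K'\to K$ send each
vertex to a vertex of its carrier. Then $[K',g\lambda]=[K,g]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{star}(2), we may change the position in the order of one
vertex outside $V$. In the same way we may pass to a contiguous map, one vertex
at a time. The relative order of the points of $V$ plays no role, since no two
of them are adjacent.

(2) Order the vertices of $L$. Order those of $K$ so that $g$ is monotone, and
apply (H2).

(3) We pass from $K$ to $K'$ in three stages. First star all tetrahedra of $K$,
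then all triangles, and then star edges repeatedly until the edges of $K$ are
subdivided as in $K'$. Every triangle and tetrahedron of $K$ is now triangulated
as a cone over its boundary.

Next, change the triangulation of each triangle of $K$ into the one induced by
$K'$, by interior bistellar moves. Each such move is a composite of starrings
and inverse starrings. These extend to starrings and inverse starrings in
dimension $3$, since the adjacent tetrahedra are coned. Finally, change the
triangulation of each tetrahedron of $K$ by interior bistellar moves. The
homeomorphisms involved are isotopic to the identity by Alexander's trick.

Throughout, every cell has distinct vertices, so Lemma \ref{star}(1) applies to
the starrings. The five vertices of each $4$-simplex used lie in one tetrahedron
of $K$. Extend $\lambda$ to all vertices that ever occur by choosing a vertex of
the carrier, and order all these vertices. Pulling back by $g\lambda$ decorates
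the whole sequence.
\end{proof}

\subsection{Proof of Theorem \ref{completed}}
The complex $\|X\|$ carries a tautological decoration. Its second barycentric
subdivision $L$ is a simplicial complex. The iterated last vertex map
$\ell:L\to\|X\|$ is monotone when barycentres are ordered by dimension, and we
decorate $L$ by pulling back along it. By (H2), $h(L)$ is a homotopy equivalence
$L\to|X|$. Let $*\in L$ be the vertex of $\|X\|$.

We claim that every decorated triangulation $T$ represents some $[K,g]$ with
$g:K\to L$ and $g(V)=*$. Star the tetrahedra of $T$, then its triangles, then
its edges. At each step the hypothesis of Lemma \ref{star}(1) holds, and we
decorate the cone by doubling a corner of the starred cell. The result is the
barycentric subdivision. After doing this twice we have a fine decorated
triangulation $K_0$.

An order of its vertices gives a map $\kappa:K_0\to\|X\|$. This induces a
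simplicial map $g:K\to L$ of second barycentric subdivisions. We have
$\ell g=\kappa\lambda$, where $\lambda:K\to K_0$ is the iterated last vertex
map. So $g$ and $\lambda$ induce the same decoration on $K$, when its vertices
are ordered by dimension. Lemma \ref{label}(3), with target $K_0$, gives
$[K_0,{\rm id}]=[K,\lambda]=[K,g]$. This proves the claim.

By Lemma \ref{label}(2) and simplicial approximation, $h$ is onto. Suppose that
two classes have the same image. By the claim and Lemma \ref{label}(3), we can
write them as $[K,g]$ and $[K,g']$ on a common subdivision $K$. Since $h(L)$ is a
homotopy equivalence, $g$ and $g'$ are homotopic relative to $V$. After further
subdivision they are joined by a chain of contiguous maps, and Lemma
\ref{label}(1) shows that the two classes coincide. \qed

\section{The ideal relation}

Until Section \ref{converse} we assume that every decorated edge is small. Our
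aim is to show that $\Dd^{id}(M;X)\to\Dd(M;X)$ is bijective. Ideal transits
neither create nor destroy chambers. We give names to the chambers and require
$\sim$ to respect them.

\smallskip

{\bf Arches.}
Let $c$ be a ball of $\Sigma$. A {\it site for $c$} is a Y-point $\alpha=abc$
such that
\begin{itemize}
\item only the corner $c$ lies in the chamber $c$, and
\item the decoration is given by a specified linear order with $b$ in the
middle.
\end{itemize}
The {\it arch} at $\alpha$ inserts into the dual triangle one tetrahedron
$A=aa'bc$, decorated by doubling $a$ and folded along $aa'$. The fold respects
the decoration because $b$ and $c$ are consecutive. The faces $abc$ and $a'bc$
are glued to the two sides of the triangle. Either choice of sides is allowed.

Dually, this is Matveev's arch, built in a small ball around $\alpha$. A tube
through the corner $a$ joins the sheets $ab$ and $ac$ and opens a passage from
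$c$ to $b$, and a monogon fills the space under the tube. The regions containing
the sheets $ab$ and $ac$ are distinct, since only the second is adjacent to the
chamber $c$. They become joined by a band. The result $\Sigma_\alpha$ is
therefore a decorated skeleton, in which the ball $c$ has been absorbed by the
chamber of $b$.

\smallskip

{\bf Membranes.}
Let $\bar c$ be the abstract closed ball with interior $c$. Let
$\Gamma\subset\partial\bar c$ be the preimage of $\Sing(\Sigma)$. It is a
connected graph, because the regions are discs. A {\it membrane} is a
co-oriented properly embedded disc $D\subset\bar c$ whose boundary meets $\Gamma$
and is in general position. This means that $\partial D$ is transverse to
$\Gamma$ and avoids its vertices, and that the only multiple points of its image
in $\Sigma$ are transverse double points inside regions.

The image of $\partial D$ cuts the regions into discs, so $\Sigma\cup D$ is a
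skeleton. At each of its points, the corners map to the germs of chambers of
$\Sigma$. The fibres have at most two elements, and they are ordered by the
co-orientation. We decorate $\Sigma\cup D$ by pulling back.

\smallskip

We need three local facts.

\smallskip

{\bf Claim 1.} {\it Let $\Sigma'$ be obtained from $\Sigma$ by a bubble at a
Y-point $abx$, with new ball $c$. Suppose that the bubble is decorated by a
linear order of $\{a,b,x,c\}$ in which $b$ lies between $a$ and $c$. If $\alpha$
is the resulting site on the triple line $abc$, then $\Sigma'_\alpha\sim\Sigma$.}

\smallskip

{\bf Claim 2.} {\it Let $D_t\subset\bar c$ be an isotopy of discs between
membranes $D_0$ and $D_1$, such that every $\partial D_t$ separates two fixed
points of $\Gamma$. Then, after a small perturbation of the isotopy,
$\Sigma\cup D_0\sim\Sigma\cup D_1$ by transits supported in small balls around
points of the curves $\partial D_t$.}

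\smallskip

{\bf Claim 3.} {\it Let $bcz$ be a Y-point such that the corner $c$ lies in a
ball $c$ and the corner $b$ does not lie in that ball. Positive lunes in an
arbitrarily small neighbourhood of this point create a site for $c$ whose other
two corners lie in the chamber of $b$.}

\smallskip

We deduce the theorem from the Claims, and prove them afterwards.

\subsection{Proof of Theorem \ref{ideal}, $(1)\Rightarrow(2)$}

{\it Step 1. If $\alpha$ is a site for $c$, then $\Sigma$ is $\sim$-equivalent
to $\Sigma_\alpha$ with a bubble added. If $\beta$ is another site for $c$, then
$\Sigma_\alpha\sim\Sigma_\beta$.}

The point $\alpha$ has a single preimage $p\in\Gamma$. For the second assertion,
let $q$ be the single preimage of $\beta$. For the first, let $q$ be any other
point of $\Gamma$ that is not a vertex. Take an isotopy of discs $D_t$ separating
$p$ from $q$, such that $D_0$ cuts off a small neighbourhood of $p$ and $D_1$ a
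small neighbourhood of $q$. Each of $D_0$ and $D_1$ adds a bubble to $\Sigma$.

Throughout the isotopy, $\alpha$ and $\beta$ are sites for the two halves of $c$.
The transits of Claim 2 occur away from these points, so they can be performed
with the arches in place. A bubble cut off at a site is decorated by a doubling
of the linear order of that site, so Claim 1 applies to it. Hence
$$\Sigma\sim(\Sigma\cup D_0)_\alpha\sim(\Sigma\cup D_1)_\alpha,$$
and the last skeleton is $\Sigma_\alpha$ with a bubble. Likewise
$$\Sigma_\beta\sim(\Sigma\cup D_0)_{\alpha,\beta}
\sim(\Sigma\cup D_1)_{\alpha,\beta}\sim\Sigma_\alpha .$$

{\it Step 2. Removing one ball.}
Let $\Ss(W)$ be the set of $\sim$-classes of decorated skeleta whose balls are
named by the set $W$. For $c\in W$ we define
$$\pi_c:\Ss(W)\to\Ss(W\setminus\{c\})$$
as follows. Choose a Y-point on the boundary of a region that separates $c$ from
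another chamber. Create a site for $c$ there by Claim 3, and insert the arch.

If two such choices are made in disjoint neighbourhoods, we can perform both
sets of lunes and apply Step 1. So they give the same class. Any two choices can
be compared with a third that is disjoint from both. The same argument shows
that $\pi_c[\Sigma]=[\Sigma_\alpha]$ whenever $\Sigma$ already has a site
$\alpha$ for $c$.

A positive ideal transit on $\Sigma$ is supported in a ball that meets
$\Sing(\Sigma)$ in a forest. Such a ball cannot contain the whole boundary of a
region. We may therefore make our choice outside it, where the construction
commutes with the transit. Thus $\pi_c$ is well defined.

Moreover $\pi_c\pi_{c'}=\pi_{c'}\pi_c$. Indeed, some region separates one of the
two balls, say $c'$, from a third chamber. Create a site $\alpha'$ for $c'$ whose
other corners lie in that third chamber, and elsewhere a site $\alpha$ for $c$.
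Each remains a site after the arch is inserted at the other. So both composites
are obtained by inserting the two arches.

\smallskip

{\it Step 3. If $\Sigma'$ is obtained from $\Sigma$ by a bubble or a $1\to4$
transit with new ball $c$, then $\pi_c[\Sigma']=[\Sigma]$.}

We use induction on the depth of a chosen new edge $pc$. By Lemma \ref{bubble},
it suffices to treat a bubble at a Y-point $pqr$. Next to the bubble insert a
snake on the sheet $qr$, doubling $p$ to $p,p'$. Its tetrahedron $pp'qr$ is
adjacent to the bubble. Lemma \ref{bubble}, applied to the doubling of $pqrc$ at
$p$, moves the bubble to the triangle $pp'q$. Repeat this with a snake on the
sheet $p'q$. The bubble moves to a triangle $pp'p''$.

Snakes do not change the class of $\Sigma$. We may therefore assume that the
decoration of the bubble $pp'p''c$ is pulled back from the edge $pc$. If this
edge is trivial, the decoration is linear with $c$ first or last. Then the
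bubble contains a site for $c$, and Claim 1 gives the assertion.

Otherwise, take a decorated triangle $pwc$ in which $pw$ and $wc$ have smaller
depth, and pull it back to $pp'p''wc$. Let $\Sigma_c=\Sigma'$ and $\Sigma_w$ be
obtained from $\Sigma$ by the bubbles $pp'p''c$ and $pp'p''w$. Let
$\Sigma_{w,c}$ be obtained by inserting all five tetrahedra of the boundary of
$pp'p''wc$ into the triangle $pp'p''$. It arises from $\Sigma_c$ by a $1\to4$
transit with new vertex $w$. It also arises from $\Sigma_w$ by a $1\to4$ transit
with new vertex $c$. By induction, using the edges $pw$, $wc$ and $pw$ in turn,
$$\pi_c[\Sigma_c]=\pi_c\pi_w[\Sigma_{w,c}]=\pi_w\pi_c[\Sigma_{w,c}]
=\pi_w[\Sigma_w]=[\Sigma].$$

{\it Step 4. Conclusion.}
Composing the maps $\pi_c$ over all balls assigns to each decorated skeleton an
element of $\Dd^{id}(M;X)$. By Steps 2 and 3, this element is invariant under
completed transits. If there is no ball, it is the class of the skeleton itself.
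Hence $\Dd^{id}(M;X)\to\Dd(M;X)$ is injective. It is onto because Claim 3 and
Step 1 reduce the number of balls by completed transits.

The group $\pi_1|X|$ is generated by the decorated edges. Reversing an edge
inverts its class, as one sees by doubling one end. Each trivial edge is a
degenerate edge of $X_\bullet$ or the reverse of one. By induction on depth, all
small edges are null-homotopic. Thus $|X|$ is simply connected and
$[\hat M,|X|]_V=[\hat M,|X|]$. Theorem \ref{completed} completes the proof. \qed

\subsection{Proofs of the Claims}

\begin{proof}[Proof of Claim 1]
Let $P,P'$ be the tetrahedra $abxc$ of the bubble. They are still glued along
$axc$ and $bxc$. The arch $A=aa'bc$ is glued to $P$ along $abc$ and to $P'$ along
$a'bc$. Extend the linear order to $\{a,a',b,x,c\}$ by doubling $a$ as in $A$.

Suppose first that $x$ is not between $b$ and $c$. The $2\to3$ transit on
$P\cup A$ gives
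$$aa'xb,\qquad aa'xc,\qquad F=a'xbc .$$
The first two are glued along $aa'x$ and along the former fold of $A$. They have
the same decoration, since $b$ and $c$ are consecutive. So they form a pillow
$\Pi(xb;a,a')$. Removing it has two effects. It folds $F$ along $a'x$. It also
glues the face $axc$ of $P'$ to the outer face that was glued to the face $abx$
of $P$.

Now $F$ and $P'$ have the same decoration and are glued along $xbc$ and $abc$.
They form a snake on the sheet $ax$ of $\Sigma$, doubling $b$. In particular the
result is a skeleton, so the removal was a negative lune. Removing the snake
gives $\Sigma$.

Suppose next that $x$ is between $b$ and $c$. The pair $P,P'$ is a pillow
$\Pi(ab;x,c)$, and we apply Lemma \ref{slide} with $Q=A$. The resulting
tetrahedra are two copies of $abxa'$ and one of $aa'bc$. None of them contains
both $x$ and $c$. We therefore reach the same decorated skeleton if we start
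from the order with $x$ and $c$ interchanged. This is the first case.
\end{proof}

\begin{proof}[Proof of Claim 2]
The separation hypothesis survives a small perturbation. It guarantees that
$\partial D_t$ meets $\Gamma$, so that $\Sigma\cup D_t$ is a skeleton whenever
$D_t$ is in general position. A region has only two sides, so at most two
branches of the curve pass through a point of a region. In a generic isotopy,
general position therefore fails at finitely many times, in one of four ways:
\begin{enumerate}
\item the curve is tangent to a triple line;
\item two branches on opposite sides of a region are tangent;
\item the curve passes through a vertex;
\item two branches in different corners cross a triple line at the same point.
\end{enumerate}
The first two events are lunes. In the third, the number of vertices near the
event changes between two and three. In the fourth it does so too, because the
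two branches gain or lose a crossing on their common sheet. Both are
$2\leftrightarrow3$ moves.

At the point of the event, $\Sigma\cup D_t$ has four corners in the first two
cases and five in the last two. They map to the corners of $\Sigma$, with fibres
ordered by the co-orientation. The pulled-back decoration of these corners
defines the required transit.
\end{proof}

\begin{proof}[Proof of Claim 3]
In a small ball $B$ around a Y-point, the three corners are the components of
$B\setminus\Sigma$. Positive lunes in $B$ preserve these components. They may cut
pieces off the three sheets, and we keep the name of a sheet for the piece that
reaches $\partial B$. We first prove an auxiliary statement.

\smallskip

$(*)$ {\it Let $byz$ be a Y-point, and let a decoration $\xi$ of $byzw$ extend
its decoration. Then positive lunes in $B$ create, on the boundary of the sheet
$yz$, a Y-point $wyz$ decorated by $\xi|wyz$, whose corner $w$ lies in the
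component $b$.}

\smallskip

We use induction on the depth of $\xi|bw$. Insert a snake on the sheet $yz$,
doubling $b$ to $b,b'$, and let $F$ be the new bigon $bb'$. On its side $bb'y$,
insert a snake on the sheet $b'y$, doubling $b$ to $b,b''$. Then the sheet $bb'$
of the new triple line $bb'b''$ belongs to $F$. We want a Y-point $bb'w$ on
$\partial F$, decorated by the doubling of $\xi|bw$, with $w$ in the component
$b$.

If $\xi|bw$ is trivial, choose the doublings so that $b$ lies between $b'$ and
$b''$, and so that $bb''$ is decorated like $bw$. Then $w=b''$ will do.

Otherwise, take a decorated triangle $buw$ extending $\xi|bw$, in which $bu$ and
$uw$ have smaller depth. Apply $(*)$ at the Y-point $b''bb'$ to the tetrahedron
$b''bb'u$ pulled back from the edge $bu$. This gives a Y-point $ubb'$ on
$\partial F$. Apply $(*)$ there to the tetrahedron $ubb'w$ pulled back from
$buw$. This gives the desired point.

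Now perform a lune across $F$, from this point to a point of the side $bb'y$
outside the second snake. Decorate it by the doubling of $\xi|bwy$. It creates a
triple line $bwy$ on the boundary of the sheet $by$. Perform a lune across that
sheet, decorated by $\xi$, from $bwy$ to the original triple line near
$\partial B$. It creates a triple line $wyz$ on the boundary of the sheet $yz$.
This proves $(*)$.

We prove the Claim by induction on the depth of $bc$. A snake on the sheet $cz$
creates a Y-point $bb'c$, decorated by a doubling of $bc$. If $bc$ is trivial,
this is a site. Otherwise, take a decorated triangle $bwc$ in which $wc$ has
smaller depth. Apply $(*)$ to its doubling $bb'cw$. We obtain a Y-point $wcb'$
with $w$ in the chamber of $b$, and the induction hypothesis applies to it.
\end{proof}

\subsection{Proof of Theorem \ref{ideal}, $(2)\Rightarrow(3)\Rightarrow(1)$}
\label{converse}
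The first implication is clear. Assume (3). By $(1)\Rightarrow(2)$ for the
scheme $\Lin$, the $3$-ball has a branched ideal triangulation. Give it the
corresponding linear $X$-decoration. For any decorated edge $e=pc$, add a bubble
at a Y-point $pp'p''$, decorated by pulling back $e$. Then remove a small open
ball from the new chamber. We obtain a decorated ideal triangulation $T_e$ for
$M=S^2\times[0,1]$. Its free homotopy class on $\hat M=S^3$ does not depend on
$e$, since bubbles preserve $h$. By (3), all the $T_e$ are equivalent.

If $e$ is trivial, every edge of $T_e$ is small. Ideal transits preserve this
property, because a new edge is either a copy of an old one or the third side of
a triangle with two old sides. Hence every $e$ is small. \qed

\section{Discarding the lunes}

In this section $X$ is arbitrary, and $\approx$ is the relation generated by
$2\leftrightarrow 3$ transits. A non-isolated triangulation contains two distinct
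adjacent tetrahedra whose decorations extend to their five corners. This holds
also when the available transit is a $3\to2$ transit. A triangulation containing
a pillow $\Pi(ab;x,y)$ is not isolated, because the doubling at $b$ defines a
$2\to3$ transit at the face $axy$.

\begin{lem}\label{snakes}
If $T$ is not isolated and $T'$ is obtained from it by a snake, then
$T\approx T'$.
\end{lem}

\begin{proof}
The {\it V-move} at the edge $ab$ of a tetrahedron $Q=abxy$ is the lune along a
short arc that cuts the vertex $Q$ off the region $ab$, decorated like $Q$. It
replaces $Q$ by a chain of three copies of $Q$. The first two are glued along
$abx$ and $aby$, and the last two along $axy$ and $bxy$. Reading the chain
backwards shows that the V-moves at $ab$ and at $xy$ coincide.

Apply Lemma \ref{slide} to a doubling of $Q$ at $x$, and slide the end $aby$ of
the arc back past $Q$. This shows that the result of the V-move is
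$\approx$-equivalent to the result of either snake on the sheet $ab$ of the
triple line $abx$.

Call $Q$ {\it good} if its three V-moves give triangulations $\approx T$. We have
just seen that, for any face of $Q$, this holds if and only if all snakes on the
dual triple line give triangulations $\approx T$. So a neighbour of a good
tetrahedron is good, and it suffices to find one good tetrahedron.

Take distinct adjacent tetrahedra $Q=abxy$ and $Q'=abyz$ whose decorations extend
to $abxyz$. The $2\to3$ transit gives $abxz$, $axyz$ and $bxyz$. A $2\to3$
transit on the last two gives $abxz$, $abxy$ and $abyz$. The net effect is the
lune along an arc that cuts both $Q$ and $Q'$ off the region $ab$. Sliding one
end back past $Q'$ gives the V-move at the edge $ab$ of $Q$. Since $ab$ can be
any edge of the common face, $Q$ is good.
\end{proof}

\begin{lem}\label{lunes}
If $T$ is not isolated and $T'$ is obtained from it by a positive lune transit,
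then $T\approx T'$.
\end{lem}

\begin{proof}
Let the lune be given by an arc $\gamma$ across a region $R=ab$, with ends $abc$
and $abd$, and by a decoration $\xi$ of $abcd$. By Lemma \ref{snakes}, we may
insert snakes away from $\gamma$ in both $T$ and $T'$.

Next to the end $abc$, insert a snake on the sheet $bc$, doubling $a$ to $a,a'$.
On the new triple line $aa'b$, insert a snake on the sheet $a'b$. Let $\ell$ be
the triple line dual to the folded face of this second snake. Its three sheets
belong to $R$, to the former bigon $aa'$, and to a new monogon. So $\partial R$
runs along $\ell$ exactly once. The decoration of $\ell$ is a doubling of that of
$R$ at $a$. All the inserted simplices have compatible maps with ordered fibres
to $\{a,b,c\}$, and their decorations are pulled back along these maps.

By Lemma \ref{snakes}, we can perform the lune along a short arc of $R$ with both
ends on $\ell$, decorated by doubling $a$ once more. Keep one end on $\ell$. Move
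the other along $\partial R$, away from the end $abc$ of $\gamma$, until it
reaches the end $abd$. The moving end never meets the fixed one in $\Sigma$,
because $\ell$ occurs only once in $\partial R$. At each vertex $abyz$ on the way,
apply Lemma \ref{slide} to the doubling of $abyz$ at $a$. At the end of this
motion, the pillow is decorated by the doubling of $\xi|abd$.

Now move the first end backwards along $\partial R$, from $\ell$ to the end
$abc$. It passes only vertices of the two snakes, so it does not meet the other
end. For each such vertex, extend its map to $\{a,b,c\}$ by sending a fifth corner
to $d$, and pull back $\xi$. These decorations are compatible with each other and
with the current pillow, so Lemma \ref{slide} applies at each vertex. We arrive
at the lune along $\gamma$, decorated by $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{only23}}
Take a sequence of ideal transits between two non-isolated triangulations. If an
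intermediate term $T$ is isolated, then both of its neighbours are obtained from
it by positive lunes, and they are not isolated. Choose a snake in $T$ away from
the two arcs. Replace $T$ in the sequence by the three triangulations obtained by
inserting this snake into the preceding term, into $T$, and into the following
term. Consecutive terms still differ by a lune, and the new terms are not
isolated. After treating every isolated term in this way, apply Lemma
\ref{lunes} to each lune. \qed

\section{On branchings and pre-branchings}

Linear and cyclic orders are defined by axioms involving at most four points. So
compatible orders on the five tetrahedra of a move come from a unique order of
the five corners. It follows that our transits for $\Lin$ and $\Cyc$ are the
branched and pre-branched transits of \cite{B}, once cyclic orders are identified
with pre-branchings as below. Two linear, or two cyclic, orders on adjacent
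tetrahedra always extend to the five corners. Hence, for these two schemes, no
triangulation with at least two tetrahedra is isolated.

\subsection{Proof of Corollary \ref{maps}}
Put $X=X_Y$. If $Y$ has no non-degenerate edge, all decorated edges are trivial.
If $Y$ is a simply connected Kan complex, each edge is a side of a triangle with
two degenerate sides. In both cases Theorem \ref{ideal} applies, and it remains
to identify $|X|$.

The natural order of $\{0,\dots,n\}$ gives an inclusion $i:|Y|\to|X|$. Mapping
each simplex $(o,y)$ affinely onto $y$, according to the order $o$, gives a
retraction $r:|X|\to|Y|$. The complex $\|X\|$ has two $\Delta$-complex
structures: its own, and the one given by the orders $o$. By (H2), both the
natural homotopy equivalence $q:\|X\|\to|X|$ and the map $irq$ represent
$h(\|X\|)$. So $i$ is a homotopy equivalence. By (H2) again, $h$ corresponds
under $i$ to the class of the given simplicial map to $Y$. \qed

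\smallskip

Every simply connected homotopy type has a model $Y$ without non-degenerate
edges. For example, let $Y=\Delta^2/\partial\Delta^2$. A decoration is then a
branching together with a set of marked triangles. In each tetrahedron, either no
face is marked, or the marked faces are those opposite to two consecutive
vertices. When $M$ is the $3$-ball, the ideal transit classes of such markings
are indexed by the Hopf invariant in $\pi_3(S^2)=\Z$.

\subsection{Proof of Corollary \ref{pb}}
A pre-branching orients the triple lines so that two enter and two leave at each
vertex. Since $M$ is oriented, this is the same as orienting the triangles so
that the resulting $\pm1$-valued cochain $\omega$ is a cocycle. The six such
cocycles on a tetrahedron are induced by the six cyclic orders of its corners.
Thus $\PB^{id}(M)=\Dd^{id}(M;\Cyc)$.

Orient the edges arbitrarily, and let $\beta$ be the corresponding $\pm1$-valued
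cochain. Both $\omega$ and $\delta\beta$ take odd values. Set
$$\epsilon(T,\omega)=\Big[\frac{\omega-\delta\beta}{2}\Big]
\in H^2(\hat M;\Z)\cong H_1(M;\Z).$$
Changing $\beta$ changes this cocycle by an integral coboundary, and clearly
$2\epsilon=[\omega]$. The same formula defines a class on any $\Cyc$-decorated
complex, and this class is natural as in (H1). So $\epsilon$ is invariant under
transits, by the argument given for $h$.

The scheme $\Cyc$ has only the trivial edge. By a theorem of Mn\"ev
\cite[Theorem 1]{Mn}, who uses this simplicial set to classify triangulated
circle bundles, $|\Cyc|$ is a $K(\Z,2)$. There is no non-degenerate edge, and
there is exactly one non-degenerate triangle, the cyclic order $(0,2,1)$. Hence
the normalized cocycle $u=(\omega-1)/2$, which takes the value $-1$ on this
triangle, generates $H^2(|\Cyc|;\Z)$.

On a simplicial triangulation with ordered vertices, take $\beta$ from the order.
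Then $\delta\beta=1$ on every ordered triangle, and (H2) gives $\epsilon=h^*u$.
Every triangulation can be made simplicial by completed transits, so
$\epsilon=h^*u$ in general. The corollary now follows from Theorems \ref{ideal}
and \ref{only23}. \qed

\subsection{The circuit move}
The pre-branching induced by a branching $b$ is $\delta b$. So the class of the
branched triangulations in $\PB^{id}(M)$ is exactly $\epsilon^{-1}(0)$.

Let $\gamma$ be an oriented circuit of $\Sing(\Sigma)$, that is, a closed
directed path that uses each triple line at most once. Reversing it replaces the
cycle $\omega$ by $\omega-2\gamma$, and hence $\epsilon$ by $\epsilon-[\gamma]$.

\begin{cor}
Reversing $\gamma$ changes the class in $\PB^{id}(M)$ if and only if
$[\gamma]\neq0$ in $H_1(M;\Z)$.
\end{cor}

Benedetti proved that the class changes if $2[\gamma]\neq0$, and also if
$[\gamma]$ is non-zero modulo $2$ \cite[Proposition 4.8]{B}. The second case used
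quantum hyperbolic state sums. He asked whether one of these two conditions must
hold whenever the class changes \cite[Question 4.9]{B}. A non-zero class fails
both conditions exactly when it is twice an element of order $4$. So the answer
is positive if $H_1(M;\Z)$ has no element of order $4$.

In general it is negative. Take one tetrahedron with cyclic order $(0,1,2,3)$.
Glue $123$ to $230$ and $301$ to $012$ by $i\mapsto i+1$. This is a pre-branched
one-vertex triangulation of the lens space $L(4,1)$. The singular set of its
spine consists of two oriented loops $\gamma_1,\gamma_2$. The two regions have
boundaries $\gamma_1-\gamma_2$ and $2\gamma_1+2\gamma_2$, so $H_1(M;\Z)=\Z/4\Z$
is generated by $\gamma_1$. The circuit $\gamma=\gamma_1\gamma_2$ has class
$2[\gamma_1]\neq0$. Reversing it changes the transit class, although
$2[\gamma]=0$ and $[\gamma]$ vanishes modulo $2$.

\end{document}
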